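# A short proof of well-posedness for parabolic equations with a local-time Kirchhoff condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martinez and Ohavi studied a linear parabolic system on a star graph whose vertex condition contains a derivative in an extra "local time" variable $l\in[0,K]$. We give a short proof of their existence, uniqueness and regularity theorem. It uses one discretization and needs only linear ordinary differential equations, Gronwall's lemma and the Arzelà–Ascoli theorem. It also gives stronger regularity under weaker assumptions on the coefficients. The original statement omits a necessary compatibility condition at $l=K$ and is false without it. We identify this condition and prove the original conclusion for all data for which it is true.

## 1. The problem and the results

Let $\Gamma$ consist of $I$ copies of $[0,R]$ glued at $0$. We write $v_i$ for the restriction of $v$ to the $i$-th edge, and often omit the index. Primes denote derivatives in $x$. For $(t,l)\in[0,T]\times[0,K]$ put
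$$
(Av)_i=-a_iv_i''+b_iv_i'+c_iv_i,\qquad Bv=\sum_{i=1}^I\alpha_iv_i'(0)-rv(0).
$$
The functions $a_i,b_i,c_i,f_i$ depend on $(t,x,l)\in Q:=[0,T]\times[0,R]\times[0,K]$, and $\alpha_i,r,\phi$ depend on $(t,l)$.

Let $X$ be the space of continuous functions $v$ on $\Gamma$ with $v_i\in C^1[0,R]\cap C^2(0,R)$ and $v_i'(R)=0$ for all $i$. Thus $X$ encodes continuity at the vertex and the Neumann condition. The problem is
$$
\begin{cases}
\partial_tu+Au=f\quad\text{on the open edges},\\
\partial_lu(t,0,l)+Bu=\phi,\\
u(t,\cdot,l)\in X,
\end{cases}
\qquad 0<t<T,\quad 0<l<K,
\tag{1}
$$
with
$$
u(0,\cdot,\cdot)=g,\qquad u(t,0,K)=\psi_0(t).
\tag{2}
$$
A *classical solution* is a continuous function on $[0,T]\times\Gamma\times[0,K]$ for which the derivatives in (1) exist and (1)–(2) hold. We assume the following.

**(H1)** The functions $a_i,b_i,c_i,f_i,\alpha_i,r,\phi,g_i$ are Lipschitz, $\min a_i>0$, and $\alpha_i\ge0$.

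**(H2)** For $0<l<K$ we have $g(\cdot,l)\in X$, with $g''$ bounded uniformly in $x$ and $l$. For these $l$, the derivative $\partial_lg(0,l)$ exists and $\partial_lg(0,l)+B(0,l)g=\phi(0,l)$.

For a box $S\subset Q$ and $0<\beta\le1$, let $H^\beta(S)$ be the space of functions that are Hölder continuous with exponent $\beta$ in $x$ and $\beta/2$ in $(t,l)$. Put $Q_\delta=[\delta,T]\times[\delta,R-\delta]\times[0,K]$.

**Theorem 1.** *Assume (H1) and (H2), and let $\psi_0$ be Lipschitz with $\psi_0(0)=g(0,K)$. Then (1)–(2) has exactly one classical solution. Moreover:*

*(a) Each $u_i$ is Lipschitz on $Q$, and $u_i'\in H^1(Q)$.*

*(b) On $(0,T]\times(0,R)\times[0,K]$, the derivatives $\partial_tu_i$ and $u_i''$ exist, are bounded and satisfy $\partial_tu+Au=f$. They belong to $H^1(Q_\delta)$ for every small $\delta>0$.*

*(c) The derivative $\partial_lu(t,0,l)$ exists and is $\frac12$-Hölder on $[0,T]\times[0,K]$.*

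### The theorem of Martinez and Ohavi

In [1], the condition at $l=K$ is imposed on the whole graph:
$$
u(0,\cdot,\cdot)=g,\qquad u(\cdot,\cdot,K)=\psi .
\tag{2'}
$$
Here $\psi$ is continuous on $[0,T]\times\Gamma$, each $\psi_i'$ is continuous on $[0,T]\times[0,R]$, each $\psi_i$ is $C^{1,2}$ on $(0,T)\times(0,R)$, and $\psi(0,\cdot)=g(\cdot,K)$. The other hypotheses of [1] are (H1) and (H2), together with $\min\alpha_i>0$, $r\ge0$ and further smoothness of $g$.

For $0<\beta<1$, the solution class of [1, Definition 2.1], which we call $\mathfrak C^\beta$, consists of the functions that are continuous at the vertex and satisfy:

- $u_i\in H^\beta(Q)$, and the weak derivative $\partial_lu_i$ lies in $L^q(Q)$ for all $1<q<\infty$;
- $u_i'$ and $\partial_lu(\cdot,0,\cdot)$ are of class $H^\beta$ on $\{l\le K_1\}$ for every $K_1<K$;
- $\partial_tu_i$ and $u_i''$ are bounded, and locally of class $H^\beta$, in the interior of $Q$.

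The main theorem [1, Theorem 2.4] asserts that (1), (2') is uniquely solvable in $\mathfrak C^\beta$.

This needs a correction. Take $a_i=1$, $\alpha_i=1/I$, $\psi(t,x)=t$, and all other data zero. All the hypotheses of [1] hold. A solution in $\mathfrak C^\beta$ would satisfy the heat equation on each edge for $0<l<K$, and would converge uniformly to $\psi$ as $l\to K$. Then $\psi$ would satisfy the heat equation in the sense of distributions. But $\partial_t\psi-\psi''=1$.

The exact statement is as follows.

**Theorem 2.** *Assume (H1) and (H2), let $\psi$ be as described after (2'), and let $0<\beta<1$. Then (1), (2') has at most one solution in $\mathfrak C^\beta$. It has one if and only if*
$$
\psi(\cdot,0)\text{ is Lipschitz},\qquad
\partial_t\psi+A(t,K)\psi=f(t,\cdot,K),\qquad
\psi_i'(t,R)=0\quad(0<t<T).
\tag{3}
$$
*In that case the solution also satisfies (a)–(c).*

The Lipschitz condition in (3) is used in the proof in [1, Proposition 4.2]. If it holds but the rest of (3) fails, take $u$ from Theorem 1 with $\psi_0=\psi(\cdot,0)$, and redefine it to be $\psi$ at $l=K$. This function satisfies every line of (1), (2') and has all the required regularity on $\{l<K\}$. It only lacks continuity at $l=K$ away from the vertex, which Theorem 2 shows to be impossible. This agrees with [1, Proposition 4.6], whose estimate in $l$ excludes the grid step adjacent to $K$.

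### Earlier work and what is new

Without the variable $l$, classical solvability on networks is due to von Below [4] for linear equations; Ohavi [5] treated quasilinear equations. Problem (1) was introduced in [1] and applied to Walsh diffusions in [2, 3].

The proof in [1] is the only earlier one I know. It discretizes $l$, and solves each resulting parabolic problem by a second discretization in $t$. It relies on:

- solvability and comparison theorems for junction problems;
- barriers built from polynomial changes of variable;
- a separate refined estimate at the vertex;
- a time-derivative estimate from [6];
- Schauder estimates with a parameter.

None of these is used here. The simplification comes from two observations.

1. If only $t$ is discretized, each step reduces to linear ordinary differential equations in $x$ and one scalar linear equation in $l$.
2. The errors created by differencing the system in $t$ are controlled by the supremum of the time difference *at the same $(t,l)$*. One exponential weight absorbs them, through its growth in $t$ on the edges and its decay in $l$ at the vertex. So a single maximum principle gives uniqueness and all the global estimates.

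Besides the proof, the new points are the criterion (3), the endpoint exponent $\beta=1$ with estimates up to $l=K$, and the removal of the assumptions $\min\alpha_i>0$ and $r\ge0$.

Time discretization is Rothe's method [7]. Its use on networks, the idea of bounding the time difference before the space derivatives, and the use of interpolation as in Lemma 5 appear in [5, 1]. Lemma 4 is a discrete-time version of Kruzhkov's doubling argument [8]; see also [9, §1].

## 2. Three lemmas

For $h=T/n$, let $\mathbb T_h=\{0,h,\dots,T\}$ and $Dv(t)=(v(t)-v(t-h))/h$. For $h=0$, let $\mathbb T_0=[0,T]$ and $D=\partial_t$. Throughout, $\|v\|$ is the supremum of $|v(t,\cdot,l)|$ over all edges. It is therefore a function of $(t,l)$.

**Lemma 3 (maximum principle).** *Let $M\ge1$, $m\ge0$, $\lambda=M(4+e^R)$ and $0\le 2\lambda h\le1$. Let $J=[l_0,l_1]\subset[0,K]$, possibly a single point. Let $v$ be continuous on $\mathbb T_h\times\Gamma\times J$; if $h>0$, continuity is required only for $t>0$.*

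*Suppose that $|v|\le m$ where $t=0$ and where $(x,l)=(0,l_1)$. Suppose also that, for $t>0$, we have $v(t,\cdot,l)\in X$ and*
$$
|Dv-\tilde av''|\le M(m+\|v\|+|v'|)\qquad(0<x<R),
\tag{4}
$$
$$
\Big|\partial_lv+\sum_i\tilde\alpha_iv_i'\Big|\le M(m+\|v\|)\qquad(x=0,\ l<l_1).
\tag{5}
$$
*Here $\tilde a,\tilde\alpha_i$ are any nonnegative functions with $\tilde a\le M$ and $\sum_i\tilde\alpha_i\le M$. Then*
$$
|v|\le mw,\qquad\text{where } w=e^{2\lambda t+x+\lambda(K-l)}.
$$
*If $l_0<l_1$, membership in $X$ and (4)–(5) are needed only for $l_0<l<l_1$. If $h=0$, they are needed only for $0<t<T$.*

When $J$ is a point, (5) is void, and the lemma is an estimate with Dirichlet data at the vertex.

*Proof.* We have $w\ge1$. Also $Dw\ge\lambda w$, since $1-e^{-z}\ge z/2$ on $[0,1]$.

Suppose that $\theta:=\sup|v|/w>m$. The supremum is then attained at a point $P=(t,x,l)$ with $t>0$ and $(x,l)\ne(0,l_1)$. Replacing $v$ by $-v$ if necessary, we have $v\le\theta w$ everywhere, with equality at $P$. Put $s=v(P)$. Then $s>m$, and $\|v\|\le e^Rs$ at $(t,l)$.

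- If $x=R$, then $v'\ge\theta w'=s>0$ at $P$. This contradicts $v(t,\cdot,l)\in X$.
- If $0<x<R$, then $v'=s$, $v''\le s$ and $Dv\ge\lambda s$ at $P$. So (4) gives $(\lambda-M)s\le M(2+e^R)s$.
- If $x=0$, then $l<l_1$. Hence $\partial_lv\le-\lambda s$ at $P$, and $v_i'\le s$ for every $i$. So (5) gives $(\lambda-M)s\le M(1+e^R)s$.

The last two cases contradict the choice of $\lambda$.

For the final assertions, fix $m_1>m$. Shrink $J$ to $[l_0+\varepsilon,l_1-\varepsilon]$ if $l_0<l_1$, and shrink $T$ to $T-\varepsilon$ if $h=0$. By uniform continuity, the hypotheses hold on the smaller set with $m_1$ in place of $m$ when $\varepsilon$ is small. Let $\varepsilon\to0$ and then $m_1\to m$. ∎

**Lemma 4 (interior gradient bound).** *Let $h>0$ and $|v|\le M$ on $\mathbb T_h\times(0,R)$. Suppose that, for $t>0$, we have $v(t,\cdot)\in C^2(0,R)$ and*
$$
|Dv-\tilde av''|\le M(1+|v'|),\qquad \tilde a\ge1/M .
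$$
*Then $|v'(t_0,x_0)|\le C(M,\delta)$ whenever $t_0\in\mathbb T_h$, $t_0\ge\delta$ and $\delta\le x_0\le R-\delta$.*

*Proof.* Let $\rho=\min\{\delta/3,\,1/(4M^2)\}$ and $N\ge2M/\rho^2$. For grid times $t\le t_0$, and for $|y-x_0|\le\rho$ and $0\le x-y\le\rho$, put
$$
\Phi=v(t,x)-v(t,y)-N(x-y)\big(2\rho-(x-y)\big)-2M\Big(\frac{(y-x_0)^2}{\rho^2}+1-\frac t{t_0}\Big).
$$
Then $\Phi\le0$ if $t=0$, if $|y-x_0|=\rho$, or if $x-y\in\{0,\rho\}$. So if $\Phi$ is positive somewhere, it has a maximum with $t>0$ and $(x,y)$ interior. At that point the first and second derivative tests give
$$
|v'(t,x)|\le2N\rho,\qquad |v'(t,y)|\le2N\rho+\frac{4M}\rho,
$$
$$
v''(t,x)\le-2N,\qquad v''(t,y)\ge2N-\frac{4M}{\rho^2}\ge0 .
$$
Consequently
$$
0\le D\Phi\le-\frac{2N}M+M\Big(2+4N\rho+\frac{4M}\rho\Big)+\frac{2M}\delta
\le-\frac NM+2M+\frac{4M^2}\rho+\frac{2M}\delta .
$$
This is false for a large enough $N=N(M,\delta)$. For that $N$ we therefore have $\Phi\le0$. Take $t=t_0$ and $y=x_0$, divide by $x-x_0$, and let $x\downarrow x_0$. This gives $v'(t_0,x_0)\le2N\rho$. The same argument applies to $-v$. ∎

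Call a function $F(t,x,l)$ on a compact box *$M$-regular* if it is $M$-Lipschitz in each variable and $F'$ exists and is $M$-Lipschitz in $x$.

**Lemma 5 (interpolation).** *If $F$ is $M$-regular, then $F'\in H^1$. If $M$-regular functions $F_n$ converge uniformly to $F$, then $F$ is $M$-regular and $F_n'\to F'$ uniformly.*

*Proof.* If $\eta'$ is $2M$-Lipschitz on an interval of length at least $2\varepsilon$, Taylor's formula gives
$$
\sup|\eta'|\le\frac2\varepsilon\sup|\eta|+M\varepsilon .
$$
For the first claim, take $\eta=F(t,\cdot,l)-F(\bar t,\cdot,\bar l)$, and let $\varepsilon$ be a small fixed multiple of $(|t-\bar t|+|l-\bar l|)^{1/2}$. For the second, take $\eta=F_n-F_k$ to see that $(F_n')$ is uniformly Cauchy. ∎

## 3. Proof of Theorem 1

**Uniqueness.** Apply Lemma 3 with $h=0$, $m=0$ and $J=[0,K]$ to the difference of two solutions.

For existence, let $h=T/n$ be small. The constants $C$ below depend only on the data, and $C_\delta$ also on $\delta$. Neither depends on $h$.

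**Step 1: the scheme.** Put $U(0)=g$. For $t=h,2h,\dots,T$ and all $l\in[0,K]$, we seek $U(t,\cdot,l)\in X$ with
$$
DU+AU=f,\qquad \partial_lU(t,0,l)+BU=\phi,\qquad U(t,0,K)=\psi_0(t).
\tag{6}
$$
Suppose that $U(t-h)$ is known and continuous. On each edge, solve the linear initial value problems in $x$
$$
\begin{aligned}
(A+h^{-1})y_i&=f_i+h^{-1}U_i(t-h), & y_i(R)&=0, & y_i'(R)&=0,\\
(A+h^{-1})z_i&=0, & z_i(R)&=1, & z_i'(R)&=0 .
\end{aligned}
$$
The solutions and their first two $x$-derivatives are continuous in $(x,l)$.

We have $z_i(0,l)\ne0$. Otherwise $z_i(\cdot,l)$ would have a positive maximum in $(0,R]$, where $z_i'=0$ and $z_i''\le0$. This contradicts its equation once $c_i+h^{-1}>0$.

For any function $\xi(l)$, the formula
$$
U_i(t,x,l)=y_i(x,l)+\big(\xi(l)-y_i(0,l)\big)\frac{z_i(x,l)}{z_i(0,l)}
$$
defines an element of $X$ with vertex value $\xi(l)$ that satisfies the first equation of (6). The other two conditions become
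$$
\frac{d\xi}{dl}+p(l)\xi=q(l),\qquad \xi(K)=\psi_0(t),
$$
with $p$ and $q$ continuous on $[0,K]$. Solving this equation completes the time step. The functions $U(t)$, $U'(t)$ and $U''(t)$ are continuous in $(x,l)$ on each edge.

Lemma 3 applied to (6), with $m$ a bound for $|f|,|\phi|,|g|,|\psi_0|$, gives $|U|\le C$.

**Step 2: bounds in $t$ and $x$.** For $t>0$ put $V=DU$. By (6),
$$
|U''|\le C(1+\|V\|+|U'|).
$$
Since $U'(t,R,l)=0$, Gronwall's lemma in $x$ gives, at each $(t,l)$ with $t>0$,
$$
\|U'\|+\|U''\|\le C(1+\|V\|).
\tag{7}
$$

At $t=0$, define $V=f-Ag$ for $0<x<R$ and $0<l<K$, and $V=0$ elsewhere. By (H2), $V(0)$ is bounded, and for $0<l<K$ the equations
$$
V+AU=f,\qquad \partial_lU(t,0,l)+BU=\phi
$$
hold at every grid time, including $t=0$. Apply $D$ to them. For $t>0$ this gives
$$
\begin{aligned}
DV+A(t-h,l)V&=Df-(DA)U,\\
\partial_lV(t,0,l)+B(t-h,l)V&=D\phi-(DB)U .
\end{aligned}
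\tag{8}
$$
Here $U$ and $V$ are evaluated at time $t$, and $DA$, $DB$ are the operators obtained by applying $D$ to the coefficients of $A$, $B$.

The coefficients of $DA$ and $DB$ are bounded, by (H1). So (7) bounds both right-hand sides of (8) by $C(1+\|V\|)$. For $t>0$ we also have $|V(t,0,K)|=|D\psi_0(t)|\le C$, and $V(t,\cdot,l)\in X$ when $0<l<K$. Lemma 3 therefore applies to $V$. Together with (7) and (6), it gives
$$
|V|+|U'|+|U''|+|\partial_lU(t,0,l)|\le C\qquad(t>0).
\tag{9}
$$

**Step 3: the bound in $l$.** Fix $l\ne\bar l$ in $[0,K]$ and put
$$
Z(t,x)=\frac{U(t,x,l)-U(t,x,\bar l)}{l-\bar l}.
$$
Subtract the edge equations at $l$ and $\bar l$. By (H1) and (9),
$$
|DZ+A(t,l)Z|\le C\qquad(t>0).
\tag{10}
$$
We have $|Z|\le C$ at $t=0$ because $g$ is Lipschitz, and at the vertex by (9). Lemma 3 with $J=\{l\}$ gives $|Z|\le C$. Thus $U$ is $C$-Lipschitz in $l$.

**Step 4: interior bounds.** By (8)–(10), Lemma 4 applies on each edge to $Z$, and to $V(\cdot,\cdot,l)$ for $0<l<K$. Let $h<\delta$. For grid times $t\ge\delta$ and for $\delta\le x\le R-\delta$, we obtain
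$$
|V'|+|Z'|\le C_\delta .
$$
The bound on $V'$ extends to $l=0$ and $l=K$ by continuity. In this region, therefore, $U'$ is $C_\delta$-Lipschitz in $t$ and $l$, and
$$
U''=\frac{V+bU'+cU-f}{a}
$$
is $C_\delta$-Lipschitz in $x$.

**Step 5: the limit.** Let $U^h$ be the piecewise linear interpolation of $U$ in $t$. By Steps 1–3, $U^h$ is uniformly bounded and $C$-regular on $Q$, on each edge. At $t=0$ this uses the Lipschitz bound on $g'(\cdot,l)$ from (H2), which extends to $l=0$ and $l=K$ by Lemma 5. By (9) and Step 4, $(U^h)'$ is $C_\delta$-regular on $Q_{2\delta}$ for $h<\delta$.

By the Arzelà–Ascoli theorem, $U^h$ converges uniformly to some $u$ along a sequence $h\to0$. Apply Lemma 5 first to $U^h$ and then to $(U^h)'$. It shows that:

- $u$ is Lipschitz, $(U^h)'\to u'$ uniformly on $Q$, and $u'\in H^1(Q)$;
- $(U^h)''\to u''$ uniformly on every $Q_\delta$, and $u''\in H^1(Q_\delta)$.

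In particular (a) and (2) hold, $|u''|\le C$, and $u(t,\cdot,l)\in X$ for $t>0$.

Let $t_h$ be the smallest positive grid time with $t_h\ge t$. By (6),
$$
U^h(t_2,x,l)-U^h(t_1,x,l)=\int_{t_1}^{t_2}(f-AU^h)(t_h,x,l)\,dt,
$$
$$
\psi_0(t_h)-U^h(t_h,0,l)=\int_l^K(\phi-BU^h)(t_h,\bar l)\,d\bar l .
$$
In the first identity take $0<t_1<t_2\le T$ and $0<x<R$. Then both integrands converge uniformly, to the continuous functions $f-Au$ and $\phi-Bu$. Hence
$$
\partial_tu=f-Au\quad\text{on }(0,T]\times(0,R)\times[0,K],
$$
$$
\partial_lu(t,0,l)=\phi-Bu\quad\text{on }[0,T]\times[0,K].
$$
So $u$ is a classical solution. Since the coefficients are Lipschitz, these two formulas and the regularity of $u$, $u'$ and $u''$ give (b) and (c). ∎

## 4. Proof of Theorem 2

Put $\psi_0=\psi(\cdot,0)$.

*Uniqueness and necessity.* Let $\tilde u\in\mathfrak C^\beta$ solve (1), (2'). On each edge it is continuous on $Q$ and has a bounded time derivative in the interior. It is therefore Lipschitz in $t$ on all of $Q$, so $\psi_0$ is Lipschitz. Since $\tilde u$ is a classical solution of (1)–(2), it equals the solution $u$ of Theorem 1. This proves uniqueness. Moreover, $\psi=u(\cdot,\cdot,K)$ satisfies the equation in (3) by (b), and the Neumann condition by the continuity of $u'$ on $Q$.

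*Sufficiency.* Assume (3), and let $u$ be given by Theorem 1. By (a)–(c), $u\in\mathfrak C^\beta$; in particular $\partial_lu_i\in L^\infty(Q)$.

The function $v=u(\cdot,\cdot,K)-\psi$ is continuous, and vanishes at $t=0$ and at the vertex. For $0<t<T$ it lies in $X$ and satisfies $\partial_tv+A(t,K)v=0$. Lemma 3 with $h=0$, $m=0$ and $J=\{K\}$ gives $v=0$. Thus (2') holds. ∎

## References

1. M. Martinez and I. Ohavi, *Well posedness of linear parabolic partial differential equations posed on a star-shaped network with local time Kirchhoff's boundary condition at the vertex*, arXiv:2304.08017. Statements and numbering refer to the arXiv text.
2. M. Martinez and I. Ohavi, *Martingale problem for a Walsh spider process with spinning measure selected from its own local time*, arXiv:2310.19354.
3. M. Martinez and I. Ohavi, *On spider diffusions having a spinning measure selected from their own local time*, arXiv:2502.02754.
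4. J. von Below, *Classical solvability of linear parabolic equations on networks*, J. Differential Equations 72 (1988), 316–337.
5. I. Ohavi, *Quasi linear parabolic PDE posed on a network with non linear Neumann boundary condition at vertices*, J. Math. Anal. Appl. 500 (2021).
6. O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, Amer. Math. Soc., 1968.
7. E. Rothe, *Zweidimensionale parabolische Randwertaufgaben als Grenzfall eindimensionaler Randwertaufgaben*, Math. Ann. 102 (1930), 650–670.
8. S. N. Kruzhkov, *Nonlinear parabolic equations with two independent variables*, Trudy Moskov. Mat. Obshch. 16 (1967), 329–346.
9. B. Andrews and J. Clutterbuck, *Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable*, arXiv:1306.1278.
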